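\documentclass{llncs}
\usepackage{amsmath,amssymb,paralist,framed}

\newcommand{\SL}{\mathsf{SL}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Idx}{\mathsf{Idx}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\teq}{\approx}
\newcommand{\code}[1]{\lceil #1\rceil}
\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Sel}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sparagraph}[1]{\smallskip\noindent{\bf #1}\ }

\begin{document}

\title{A Decision Procedure for Separation Logic with Representation Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a decision procedure for entailments between user-defined
inductive predicates of Separation Logic ($\SL$) that relate a heap to
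the value it represents, such as a sequence, a multiset, a term or a
number. The consequent may be defined by a traversal of the heap, in
which case the result extends the decidable bounded-treewidth fragment
from shapes to contents. It may also be defined by recursion on the
represented value, in which case progress and connectivity are not
needed. The procedure terminates whenever the consequent is
finite-valued, and the problem is undecidable without this
condition. The logic can specify, for instance, red-black search trees
together with their contents, sizes and heights. The method replaces
finite abstractions of heaps by an exact finite-dimensional linear
one, and obtains finite proofs from Hilbert's basis theorem.
\end{abstract}

\section{Introduction}

Separation Logic ($\SL$) \cite{Reynolds02} specifies a data structure
by an inductive predicate. From the beginning, these predicates have
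taken as arguments both pointers and the mathematical value that the
structure stands for. Such \emph{representation predicates} are what
allows a specification to say that a program reverses a list, and not
merely that it returns a list.

As an illustration, a doubly-linked list from $x$ to $l$ that holds the
sequence $\alpha$ can be defined from either end:
\[\begin{array}{rcl}
\pr{dll}(x,p,l,n;[k]) & \Leftarrow & x\teq l \wedge x\mapsto(p,n;k)\\
\pr{dll}(x,p,l,n;[k]\cdot\alpha) & \Leftarrow & x\mapsto(p,y;k) * \pr{dll}(y,x,l,n;\alpha)\\[1mm]
\pr{lld}(l,n,x,p;[k]) & \Leftarrow & l\teq x \wedge l\mapsto(p,n;k)\\
\pr{lld}(l,n,x,p;\alpha\cdot[k]) & \Leftarrow & l\mapsto(y,n;k) * \pr{lld}(y,l,x,p;\alpha)
\end{array}\]
The entailment $\pr{dll}(x,p,l,n;\alpha)\models\pr{lld}(l,n,x,p;\alpha)$
is valid. Its two sides visit the cells in opposite orders and build
$\alpha$ in different ways, and no finite abstraction of the heap
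remembers $\alpha$.

Entailment is undecidable for arbitrary inductive definitions
\cite{AGHKO14}. For shapes alone there is a general positive answer:
the problem is decidable for progressing, connected and established
rules \cite{IRS13}. To our knowledge, no comparable result covers
contents. Reynolds, Iosif, Serban and King \cite{RISK16} decide
quantifier-free $\SL$ modulo a theory $T$, with inductive provers as an
intended application, and they check entailments between predicates
with data that are unfolded a fixed number of times. Extending the
general fragment to data was later put forward as a problem
\cite{EIP21}, and an order or a successor function was shown to make
it undecidable \cite{EP22}.

This paper decides entailments between representation predicates for
all unfoldings at once. The data theory is a parameter. It may combine
integer addition and multiplication, sequences, multisets and datatype
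constructors.

\sparagraph{Contributions} The antecedent of an entailment may use
rules of arbitrary shape. These rules compute data values bottom-up,
passing on each intermediate result at most once. They may also recurse
on a freely copied datatype value, called the \emph{index}, which
expresses invariants such as balance. We prove that entailment is
decidable (Theorem~\ref{thm:main}) for finite-valued consequents of two
kinds:
\begin{compactenum}
\item \emph{Heap-directed} consequents are those of \cite{IRS13},
  extended with data arguments and with equations inside the
  rules. They are finite-valued if, for example, they have no
  equations, or the heap determines their unfolding, or they have only
  top-level equations and the heap determines their data
  arguments. The first case is the decidability theorem of
  \cite{IRS13}.
\item \emph{Index-directed} consequents are defined by structural
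  recursion on the index, as is usual in proof assistants. They need
  be neither progressing nor connected, and they can compare several
  structures. They are finite-valued if, for example, each predicate
  has one rule per constructor.
\end{compactenum}
For heap-directed consequents we then add Presburger hypotheses on sizes
and order constraints on keys, under further conditions
(Theorem~\ref{thm:ext}). Four natural relaxations of our assumptions
are undecidable (Theorem~\ref{thm:undec}), and the decidable problem is
not primitive recursive (Corollary~\ref{cor:main}).

The main idea is that everything an entailment asks about an unfolding
is a \emph{multilinear} function of its sub-unfoldings, in a dimension
that depends only on the rules. This applies to the values that a
differently oriented traversal would compute, and even to the
isomorphism type of a garbage-free heap.

\sparagraph{Related Work} The fragment of Iosif, Rogalewicz and
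\v{S}im\'a\v{c}ek \cite{IRS13} is 2EXPTIME-complete \cite{EIP20,MPZ23},
and it has been extended to guarded connectives \cite{MPZ23} and to
weaker conditions on rules \cite{EIP21}. These results concern
pointers. Deterministic rules with equality between data are treated
in \cite{EP25}. Complete procedures for richer data fix the predicates
\cite{PWZ14} or confine them to list-like templates \cite{GCW16}, and
balanced trees have been handled by dedicated automata
\cite{HIV10}. Provers for user-defined predicates with sizes and
contents \cite{NDQC07,QGSM13,ESW15} rely on unfolding and lemmas, and
are incomplete.

We borrow several tools. The description of unfoldings in monadic
second-order logic (MSO) is from \cite{IRS13}, and the passage from MSO
to multilinear maps is that of weighted logics
\cite{CMR01,DV06}. Engelfriet and Maneth \cite{EM06} decide equivalence
of deterministic MSO graph-to-string transducers. Together with
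\cite{IRS13}, their result would suffice for the example above over a
finite set of keys. Arithmetic codes of strings and the search for
polynomial invariants on trees are due to Seidl, Maneth and Kemper
\cite{SMK18}; see also \cite{BDSW17}, and \cite{BPS18} for unordered
data. Boja\'nczyk and Schmude \cite{BS20} apply this method to graphs,
up to an equivalence coarser than isomorphism. The use of Noetherianity
for finite-valued transducers goes back to Culik and Karhum\"aki
\cite{CK86}, see also \cite{MP19}, and our Lemma~\ref{lem:select} is a
decomposition result in the spirit of \cite{FJLMPW25}. The treatment
of Presburger constraints by holonomic series follows \cite{BCKN20}.

\section{Preliminaries}

Let $R=\QQ[\zeta,\xi,\eta]$ and let $K$ be its field of fractions. For
$w\in R^n$, we write $\|w\|^2$ for the sum of the squares of its
coordinates. A sum of squares in $R$ is zero only if every summand
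is. A polynomial map with several vector arguments is
\emph{multi-affine} if each monomial has at most one factor from each
argument, and \emph{multilinear} if it has exactly one.

A \emph{theory} $T$ is a fixed many-sorted algebra with a sort $\Int$
interpreted as $\ZZ$. We assume that each sort has an injective
\emph{code} $\code{\cdot}$ into some $\QQ[\zeta]^d$, with $\code{a}=a$
on $\Int$. We also assume that each function symbol $f$ comes with a
multi-affine map $F$ over $\QQ[\zeta]$ such that
\[\code{f(v_1,\ldots,v_n)}=F(\code{v_1},\ldots,\code{v_n})\enspace.\]
We call such a theory \emph{multilinear}.

\begin{example}
The following sorts can be combined in one multilinear theory.
\begin{compactitem}[-]
\item Integers and rationals, with $+$, $-$ and $\times$, are their own codes.
\item A sequence $a_1\cdots a_n$ of integers has the code
  $(\zeta^n,\sum_i a_i\zeta^{i-1},\sum_i a_i\zeta^{n-i},n)$. The
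  concatenation of $(p,q,r,n)$ and $(p',q',r',n')$ is
  $(pp',\,q+pq',\,rp'+r',\,n+n')$. Singleton, reversal and length are affine.
\item A multiset of integers has the code $\prod_i(\zeta-a_i)$, and
  union is multiplication.
\item A value of an algebraic datatype over $\Int$ is coded by its
  prefix notation, as a sequence. Constructors are then concatenations.
\item A finite sort, such as bit-vectors, is coded by unit vectors, so
  that every function between finite sorts is multilinear.\hfill$\blacksquare$
\end{compactitem}
\end{example}

\subsection{Separation Logic with Representation Predicates}

Let $\Loc$ be a countably infinite set of locations containing
$\nil$. There are finitely many \emph{tags}. Each tag has its own
pointer fields, \emph{key} fields of sort $\Int$, and \emph{summary}
fields of arbitrary sorts. Summaries are meant for cached values, such
as the size of a subtree. A \emph{heap} $h$ maps finitely many non-nil
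locations, called \emph{cells}, to a tag and values for its fields. A
\emph{structure} $(I,h)$ also interprets the free variables. The atom
$x\mapsto c(\bar y;\bar k;\bar m)$ holds if $h$ has the single cell
$x$, with tag $c$, pointers $\bar y$, keys $\bar k$ and summaries
$\bar m$. We call $x$ its \emph{source}. The meanings of $\emp$, $*$,
$\wedge$, $\vee$ and $\exists$ are standard. Predicates denote the
least solution of their rules, where variables absent from the head are
existentially quantified.

Indices range over a datatype $\Idx$, which is not a sort of $T$. It
has finitely many constructors $g(\bar a;\tau_1,\ldots,\tau_r)$, with
integer parameters $\bar a$ and arguments $\tau_i$ in $\Idx$. One
datatype is enough, since predicates can check sorts. Throughout, $\pi$
is a conjunction of equalities and disequalities between location
variables and $\nil$, and $H$ is a possibly empty separating
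conjunction of points-to atoms.

\begin{definition}\label{def:gen}
A \emph{generative rule} has the form
\[P(\bar x;\,g(\bar a;\tau_1,\ldots,\tau_r);\,\bar s)\Leftarrow
\pi\wedge H * P_1(\bar x_1;\theta_1;\bar v_1)*\cdots*P_m(\bar x_m;\theta_m;\bar v_m)\]
where $\bar x,\bar a,\tau_1,\ldots,\tau_r,\bar v_1,\ldots,\bar v_m$ are
pairwise distinct variables, $\bar s$ is a tuple of $T$-terms, and:
\begin{compactenum}
\item each $\theta_j$ is one of $\tau_1,\ldots,\tau_r$, or is the whole index of the head;
\item the data variables are $\bar a$, the \emph{results} $\bar v_j$, and
  further variables $\bar b$ of sort $\Int$, called \emph{fresh keys};
\item each result occurs at most once in $\bar s$, and does not occur in a key field of $H$.
\end{compactenum}
An \emph{antecedent} is an atom $A(\bar x;\tau;\bar v)$, with distinct
variables as arguments, that is defined by generative rules.
\end{definition}

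The variables $\bar a$ and $\bar b$ may be used any number of times,
and so may results in summary fields. A compound antecedent is turned
into an atom by a new rule, with a tupling constructor if it has several
indices. A rule that does not inspect its index abbreviates one rule per
constructor, and we omit unused indices and tags. In particular, every
inductive definition by symbolic heaps without data is generative.

\begin{example}\label{ex:rb}
Red-black trees with black height $n$, contents in order, and cached
sizes are defined as follows, where $z$ stands for
$|\alpha|+|\beta|+1$:
\[\begin{array}{rcl}
\pr{bt}(x;0;\varepsilon) &\Leftarrow& x\teq\nil\wedge\emp\\
\pr{bt}(x;\pr{s}(n);\alpha\cdot[k]\cdot\beta) &\Leftarrow&
  x\mapsto\pr{black}(l,r;k;z)*\pr{rb}(l;n;\alpha)*\pr{rb}(r;n;\beta)\\
\pr{rb}(x;n;\alpha) &\Leftarrow& \pr{bt}(x;n;\alpha)\\
\pr{rb}(x;n;\alpha\cdot[k]\cdot\beta) &\Leftarrow&
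  x\mapsto\pr{red}(l,r;k;z)*\pr{bt}(l;n;\alpha)*\pr{bt}(r;n;\beta)
\end{array}\]
Balance is expressed by passing the same index to both subtrees.\hfill$\blacksquare$
\end{example}

A \emph{rule tree} $t$ labels each node by a rule and by integer values
for its $\bar a$ and $\bar b$. The children of a node carry rules for
$P_1,\ldots,P_m$. The tree is an \emph{unfolding with index $\tau$} if,
when $\tau$ is given to the root and passed down according to the
$\theta_j$, the index at each node matches its constructor and its
values $\bar a$. Every rule tree determines the values of all its data
terms, bottom-up.

The location variables of $t$, renamed apart, and $\nil$ are grouped
into \emph{classes} by the equalities and by parameter passing. A class
is \emph{allocated} if it contains a source. It is \emph{visible} if it
is allocated, or contains $\nil$ or an argument of the root. We call
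$t$ \emph{established} if all classes are visible. We call it
\emph{consistent} if no class contains both sides of a disequality,
the sources of two points-to atoms, or a source and $\nil$. The models
of $A$ are obtained from its consistent unfoldings by mapping classes
to locations in such a way that $\nil$ is preserved, the disequalities
hold, and allocated classes get distinct non-nil locations. An injective
map gives the \emph{canonical structure} of $t$, which is unique up to
isomorphism, i.e.\ up to renaming of non-nil locations.

\subsection{Two Classes of Consequents}

Fix an antecedent $A(\bar x;\tau;\bar v)$. We write $A\models\psi$ if
every model of $A$ satisfies $\psi$.

\begin{definition}\label{def:heap}
A \emph{parsing rule} has the form
\[Q(x_1,\ldots,x_n;\bar s)\Leftarrow \pi\wedge E\wedge x_1\mapsto c(\bar y;\bar k;\bar m)
* Q_1(\bar x_1;\bar v_1)*\cdots*Q_r(\bar x_r;\bar v_r)\]
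where the first entry of each $\bar x_j$ occurs in $\bar y$. The data
variables are $\bar k,\bar m,\bar v_1,\ldots,\bar v_r$ and are pairwise
distinct. The terms $\bar s$ do not contain $\bar m$ and contain each
variable of the $\bar v_j$ at most once. The \emph{constraint} $E$ is
built with $\wedge$ and $\vee$ from equations between arbitrary
$T$-terms.

A \emph{heap-directed consequent} $\psi(\bar x;\bar v)$ is a finite
disjunction of existentially quantified formulae
$\pi\wedge E\wedge H*Q_1(\bar x_1;\bar v_1)*\cdots*Q_r(\bar x_r;\bar v_r)$
over parsing rules, all of whose consistent unfoldings are
established. In each disjunct, the data fields of $H$ and the $\bar v_j$
are pairwise distinct variables, and they are exactly the quantified data
variables. The constraint $E$ may also mention $\bar v$.
\end{definition}

Without data, these are the progress, connectivity and establishment
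conditions. In a consequent, $Q(\bar x;s)$ abbreviates
$\exists w.\,w\teq s\wedge Q(\bar x;w)$. Base rules with an empty heap,
no predicate atoms and ground data terms are harmless, since they can be
inlined.

A \emph{parse} of $(I,h)$ is an unfolding of $\psi$ together with values
for its location variables that extend $I$, satisfy every $\pi$, and
make its points-to atoms enumerate the cells of $h$ with the right tags
and pointers. A parse determines the values of all its data variables:
fields are read from $h$ and results are computed bottom-up. Thus
$(I,h)\models\psi$ if and only if some parse violates no constraint.
The \emph{verdict} of a parse is the multiset of its violated
constraints, each recorded with the values of the two sides of its
equations. We call $\psi$ \emph{finite-valued} if, for some $k$, no
structure has more than $k$ different verdicts.

\begin{example}\label{ex:parse}
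Red-black trees also have a definition by parsing rules, in which the
height is an integer result. The rule for a black node is
\[\begin{array}{rl}
\pr{bt}'(x;m+1,\alpha\cdot[k]\cdot\beta)\Leftarrow{} & m\teq m'\wedge z\teq|\alpha|+|\beta|+1\ \wedge\\
& x\mapsto\pr{black}(l,r;k;z)*\pr{rb}'(l;m,\alpha)*\pr{rb}'(r;m',\beta)
\end{array}\]
and the others are similar. Each structure has at most one parse. By
contrast, for the usual list segments, the consequent
$\exists y\,\alpha\,\beta.\ \gamma\teq\alpha\cdot\beta\wedge\pr{ls}(x,y;\alpha)*\pr{ls}(y,\nil;\beta)$
has unboundedly many parses. They all have the same verdict, so it is
finite-valued too.\hfill$\blacksquare$
\end{example}

\begin{definition}\label{def:index}
An \emph{index-directed consequent} is an atom $B(\bar x;\tau;\bar v)$,
with the same arguments as $A$, defined by generative rules such that:
\begin{compactenum}
\item there are no fresh keys and no disequalities, and each $\theta_j$
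  is one of the $\tau_i$;
\item every consistent unfolding of $B$ is established, and all cells of its
  canonical structure are reachable from $\bar x$;
\item if an argument $x_i$ is allocated in a consistent unfolding of
  $A$, then it is allocated in every consistent unfolding of $B$ with
  the same index.
\end{compactenum}
It is \emph{finite-valued} if, for some $k$, the consistent unfoldings
of $B$ with any one index have at most $k$ canonical structures up to
isomorphism.
\end{definition}

The third condition says that an exit pointer of the consequent, such
as the end of a list segment, is not a cell of the antecedent.

\begin{example}
The following predicate describes two disjoint copies of a tree:
\[\begin{array}{rcl}
\pr{twin}(x,y;\pr{leaf}) &\Leftarrow& x\teq\nil\wedge y\teq\nil\wedge\emp\\
\pr{twin}(x,y;\pr{node}(a;\tau_1,\tau_2)) &\Leftarrow& x\mapsto(l,r;a)*y\mapsto(l',r';a)\ *\\
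&& \pr{twin}(l,l';\tau_1)*\pr{twin}(r,r';\tau_2)
\end{array}\]
It is neither progressing nor connected. It is an index-directed,
finite-valued consequent for the antecedent
$\pr{tree}(x;\tau)*\pr{tree}(y;\tau)$.\hfill$\blacksquare$
\end{example}

\section{Reducing Unfoldings to Multilinear Algebra}

We consider trees over a finite ranked alphabet in which each symbol
carries a fixed number of integer parameters. Both indices and rule
trees are of this kind. MSO formulae see the symbols and the child
relations, but not the parameters. A \emph{position} is a pair of a
node and an item from a fixed finite set, for instance a variable or a
points-to atom of the rule at that node. A set of positions is a tuple of
sets of nodes, so MSO can quantify over such sets. A tuple $\bar X$ of
sets of positions can be written into the symbols, which gives a
\emph{marked tree} $(t,\bar X)$.

A function $\Phi$ from trees to $R^e$ is \emph{recognizable} if
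$\Phi=\lambda\circ\mu$, where $\lambda:R^d\to R^e$ is linear and
\[\mu(\rho(\bar a;t_1,\ldots,t_m))=M_\rho(\bar a)\big(\mu(t_1),\ldots,\mu(t_m)\big)\]
for multilinear maps $M_\rho$ with coefficients in $R[\bar a]$. The
first lemma is standard when there are no parameters
\cite{CMR01,DV06}. All constructions in this paper are effective, and
proofs are given in the appendix.

\begin{lemma}\label{lem:closure}
The recognizable functions of marked trees include the characteristic
function $[\chi]$ of each MSO formula $\chi$. They include each product,
over all nodes, of a polynomial in the parameters of the node that is
determined by its marked symbol. They are closed under tupling,
$R$-linear combinations, products, and summation over all values of a
set $X$.
\end{lemma}

The data flow of a consequent does not follow the unfolding of the
antecedent, but moves up and down in it. The next lemma shows that this
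does not matter. A \emph{definable circuit} is given by MSO formulae
that define an ordered forest on some positions, called \emph{gates}, in
each marked tree of an MSO-definable set. The formulae label each inner
gate by a function symbol of $T$ or by an identity, and each leaf by a
term over the parameters of its own node. The labels come from a finite
set and respect sorts. Each gate thus has a value.

\begin{lemma}\label{lem:circuit}
For a definable circuit, the code of the value of a gate $z$ of a given
sort is a recognizable function of $(t,\bar X,z)$. In particular, the
code of any data term of the rule at a node $u$ of a rule tree $t$ is a
recognizable function of $(t,u)$.
\end{lemma}

Here and below, a function is taken to be zero where it is undefined.

\section{A Reduction of Entailments to Finite-Valued Schemes}

The nondeterminism of a consequent is captured by a \emph{scheme}
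$\Sch$. It has a dimension $d$, a linear map $\lambda:R^d\to R^e$,
finitely many states, of which some are initial, and finitely many
transitions
\[p\big(g(\bar a;\tau_1,\ldots,\tau_r)\big)\to M(\bar a)\big(p_1(\tau_{i_1}),\ldots,p_m(\tau_{i_m})\big)\]
where $M$ is multilinear with coefficients in $R[\bar a]$. Let
$S_p(\tau)\subseteq R^d$ be the finite set of values to which the call
$p(\tau)$ can be rewritten, each call being resolved independently. The
output $\Sch(\tau)$ is the union of the sets $\lambda(S_p(\tau))$ over
the initial states $p$. The scheme is \emph{finite-valued} if
$|\Sch(\tau)|$ is bounded, and \emph{copyless} if $m=r$ and $i_j=j$ in
all transitions.

Consider first a heap-directed consequent. Its truth may depend on
whether a free variable coincides with an inner cell. An \emph{aliasing}
$\iota$ of a rule tree $t$ maps each $x_i$ to $\nil$ or to a location
variable of $t$, and $t_\iota$ is $t$ with the equalities
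$x_i\teq\iota(x_i)$ added. We view $(t,\iota)$ as a marked tree. The
\emph{defect} of a constraint, under given values of its variables, is
defined by
\[\delta(s\teq s')=\|\code{s}-\code{s'}\|^2,\quad
\delta(E\wedge E')=\delta(E)+\delta(E'),\quad
\delta(E\vee E')=\delta(E)\,\delta(E')\enspace,\]
with $\delta(\top)=0$ and $\delta(\bot)=1$. It is a sum of squares,
and it is zero exactly when the constraint holds. The defect of a parse
is the sum of the defects of its constraints. The scheme of the next
lemma outputs the defects of all parses.

\begin{lemma}\label{lem:heap}
For a heap-directed $\psi$, there is a copyless scheme $\Sch$ over
marked rule trees, whose outputs are sums of squares in $R$, such that
$A\models\psi$ if and only if
\begin{equation}\label{eq:heap}
0\in\Sch(t,\iota)\ \text{ for all unfoldings $t$ of $A$ and all $\iota$ with $t_\iota$ consistent.}
\end{equation}
If $\psi$ is finite-valued, so is $\Sch$.
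\end{lemma}

An index-directed consequent cannot in general be parsed inside the
unfolding of the antecedent. We instead evaluate both sides separately
and compare their heaps. Call a structure \emph{tidy} if every cell is
reachable from $\bar x$ and every pointer leads to $\nil$, to some $x_i$
or to a cell. An \emph{access path} consists of one of the roots
$\nil,x_1,\ldots,x_n$ and a sequence of pointer fields that can be
followed from it without repeating a location. Order the roots' values
and the cells by their lexicographically least access paths, and let
$\nu(\ell)$ be the rank of $\ell$ in this order. The \emph{fingerprint}
of a tidy structure lists $\xi^{\nu(\ell)}$ for the value $\ell$ of each
root, the codes of the values of $\bar v$, and the polynomials
\[\sum_{\ell\text{ has tag }c}\xi^{\nu(\ell)},\qquad
\sum_\ell\xi^{\nu(\ell)}\eta^{\nu(\ell.f)},\qquad
\sum_\ell\xi^{\nu(\ell)}\code{\ell.f'}\]
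for each tag $c$, pointer field $f$ and data field $f'$. The last two
sums range over the cells that have the field. For a rule tree $t$, let
$\fp(t)$ be the fingerprint of its canonical structure if $t$ is
consistent and that structure is tidy, and zero otherwise.

\begin{lemma}\label{lem:index}
The function $\fp$ is recognizable. For an index-directed $B$, there is
a scheme $\Sch$ over $\Idx$ such that $A\models B$ if and only if
\begin{equation}\label{eq:index}
\fp(t)\in\Sch(\tau)\ \text{ for all $\tau$ and all consistent unfoldings $t$ of $A$ with index $\tau$.}
\end{equation}
If $B$ is finite-valued, so is $\Sch$.
\end{lemma}

\section{A Certificate-Based Approach for Solving Entailments}

Conditions (\ref{eq:heap}) and (\ref{eq:index}) ask for a suitable run
of $\Sch$ on every input. We remove this quantifier alternation by
searching for a finite device that chooses the runs.

A \emph{selector} $\Sel$ for $\Sch$ is a complete deterministic
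bottom-up tree automaton, which ignores integer parameters, together with
the following data. Each of its states has a finite list of
\emph{registers}, and each register has a state of $\Sch$ as its
\emph{type}. For each transition $g(q_1,\ldots,q_r)\to q$ and each
register of $q$, of type $p$ say, the selector names a transition of
$\Sch$ for $p$ and $g$. For each call $p_j(\tau_{i_j})$ in that
transition, it also names a register of $q_{i_j}$ of type $p_j$.

Evaluating a tree $\tau$ bottom-up puts an element of $S_p(\tau)$ into
each register of type $p$. Let $\Sel(\tau)$ be the image under $\lambda$
of the registers of initial type. Then
$\Sel(\tau)\subseteq\Sch(\tau)$. We say that $\Sel$ \emph{proves} the
entailment if (\ref{eq:heap}), respectively (\ref{eq:index}), holds with
$\Sel$ in place of $\Sch$.

\begin{lemma}\label{lem:select}
Every finite-valued scheme $\Sch$ has a selector $\Sel$ such that
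$\Sel(\tau)=\Sch(\tau)$ for all $\tau$.
\end{lemma}

\begin{lemma}\label{lem:test}
It is decidable whether a given selector proves the entailment.
\end{lemma}

Both lemmas rest on Hilbert's basis theorem. In the first, the states of
the selector are the irreducible components of a set of register
contents. In the second, the unfoldings with a given index are summarized
by one sum of squares, whose vanishing is certified by a polynomial
invariant. The resulting procedure is shown in Figure~\ref{fig:solve}.
It does not need to know the bound $k$.

\begin{figure}[t]
\begin{framed}
$\pr{entails}(A,\psi)$:
\begin{enumerate}
\item[] Let $\Sch$ be the scheme of Lemma~\ref{lem:heap} or Lemma~\ref{lem:index}.
\item[] Enumerate the instances of condition (\ref{eq:heap}) or
  (\ref{eq:index}), and the selectors for $\Sch$.
\item[] For $n=1,2,\ldots$:
\item If the $n$-th instance is false, return ``invalid''.
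\item If the $n$-th selector proves the entailment, return ``valid''.
\end{enumerate}
\vspace*{-2ex}
\end{framed}
\vspace*{-2ex}
\caption{Procedure $\pr{entails}$ for deciding $A\models\psi$.}\label{fig:solve}
\end{figure}

\begin{theorem}\label{thm:main}
Let $T$ be a multilinear theory, $A$ an antecedent, and $\psi$ a
heap-directed or index-directed consequent. Then $\pr{entails}(A,\psi)$:
\begin{enumerate}
\item Answers ``valid'' only if $A\models\psi$.
\item Answers ``invalid'' if and only if $A\not\models\psi$.
\item Terminates if $\psi$ is finite-valued.
\end{enumerate}
\end{theorem}

We have no bound on the running time, and no procedure for the whole
class can have a primitive recursive one.

\begin{corollary}\label{cor:main}
Entailment with a finite-valued heap-directed or index-directed
consequent is decidable for every multilinear theory. It is not
primitive recursive for the rationals with addition and multiplication.
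\end{corollary}

\begin{example}
Let $\pr{num}(n;m)$ hold on the empty heap when $m$ is the integer
denoted by the index $n$. Consider the entailment
$\pr{bt}(x;n;\gamma)*\pr{num}(n;m)\models\pr{bt}'(x;m,\gamma)$ between the
predicates of Examples~\ref{ex:rb} and~\ref{ex:parse}. The defect of the
only parse adds up the squared height differences and size errors at all
cells, and the squared errors in $m$ and $\code{\gamma}$ at the root. A
selector that follows this parse proves the entailment, since
Lemma~\ref{lem:test} certifies that the defect is zero on all red-black
trees of all heights.\hfill$\blacksquare$
\end{example}

\subsection{Integration of Arithmetic and Order Constraints}

So far all data constraints have been equations in the consequent. Two
kinds of inequalities can be added in the heap-directed case.

\sparagraph{Sizes} An antecedent is \emph{index-free} if $\Idx$ consists
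of one constant. A set of integer argument places of its predicates is a
set of \emph{counters} if, in every rule, the head term at such a place
is the sum of a natural number and of results at such places. Typical
counters are the length of a list and the number of red nodes in a tree.

\sparagraph{Order} A \emph{bound} is an integer variable that is passed
between predicates in the same way as a location, and a key variable may
be passed for it. Each rule and each disjunct may contain a conjunction
of atoms $u\teq v$, $u\leq v$ and $u<v$ between bounds and key
variables. Here the key variables are the fresh keys in $A$ and the
variables of the key fields in $\psi$. Bounds occur nowhere else, and
they are not part of a parse. We call the entailment \emph{ordered} if:
\begin{compactenum}[(O1)]
\item every key field in a generative rule is a fresh key;
\item in no unfolding of $A$ are the order atoms satisfiable while forcing
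  two different fresh keys to be equal;
\item in every unfolding of $\psi$, each bound is linked by equalities and
  parameter passing to a key field or to a free bound;
\item every structure has at most one parse.
\end{compactenum}
For example, add bounds $\mathit{lo}$, $\mathit{hi}$ and the atoms
$\mathit{lo}<k<\mathit{hi}$ to the red-black trees of Examples~\ref{ex:rb}
and~\ref{ex:parse}, and pass $(\mathit{lo},k)$ to the left and
$(k,\mathit{hi})$ to the right. This gives red-black \emph{search} trees
and satisfies all four conditions.

\begin{theorem}\label{thm:ext}
Let $\psi$ be heap-directed. The following are decidable:
\begin{enumerate}
\item $A\wedge\varphi\models\psi$, where $A$ is index-free, $\varphi$ is a
  Presburger formula over its counters, and $\psi$ is finite-valued.
\item Ordered entailments $A\models\psi$, also with such a hypothesis
  $\varphi$ if $A$ is index-free.
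\end{enumerate}
\end{theorem}

A Presburger conclusion $\varphi'$ about the counters of $A$ is checked
separately, as $A\wedge\varphi\wedge\neg\varphi'\models\bot$.

\section{Limits of the Approach}

Our rules restrict where equality can be tested, and our consequents are
finite-valued and share their index with the antecedent. None of these
assumptions can simply be dropped.

\begin{theorem}\label{thm:undec}
Over the theory of sequences, entailment becomes undecidable if any one
of the following is allowed:
\begin{enumerate}
\item An equation between two data arguments of the antecedent as a hypothesis.
\item A disequation between sequences in a heap-directed consequent.
\item Heap-directed consequents that are not finite-valued.
\item Existential quantification of the index of an index-directed consequent.
\end{enumerate}
\end{theorem}

Some useful formulae remain outside our classes. We do not treat
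nested magic wands or negations, which \cite{RISK16} supports in the
absence of inductive predicates. We also do not treat arithmetic on
bounds, such as the constraint $b=a+10$ in some benchmarks of that paper.

\section{Conclusions}

Entailment between user-defined representation predicates is decidable
for two classes of finite-valued consequents, over any multilinear data
theory. This extends general inductive reasoning in $\SL$ from shapes
to contents, sizes and balance, and it covers definitions that are
neither progressing nor connected. The procedure has not been
implemented, and a practical version would have to replace the
enumeration of selectors by a guided search. We leave open the
complexity of the index-free case and the decidability of
finite-valuedness.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:closure}}

An MSO formula is equivalent to a deterministic bottom-up automaton on
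marked trees \cite{TW68}. Let $\mu(t)$ be the unit vector of the state
reached on $t$. The transition table extends multilinearly, and
$\lambda$ adds the coordinates of the accepting states. A product over
the nodes has a representation of dimension one. Tuples and linear
combinations are represented by direct sums, and products by tensor
products. For the sum over $X$, give each symbol the sum of the maps of
all its markings by $X$. By multilinearity and induction on $t$, the new
vector of $t$ is $\sum_X\mu(t,X)$. \qed

A sum over single positions is a sum over singleton sets. The lemma also
allows products over an MSO-definable set of positions: sum over $X$ and
multiply by the formula stating that $X$ is this set.

\subsection{Proof of Lemma \ref{lem:circuit}}

Add to every code a coordinate with constant value $1$. The map of each
inner gate then becomes multilinear, so its $i$-th coordinate has the form
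\[\sum_{j_1,\ldots,j_n}F^i_{j_1\ldots j_n}\,(w_1)_{j_1}\cdots(w_n)_{j_n}\enspace.\]
Each coordinate of the code of a leaf is a polynomial in the parameters
of its node.

Fix a coordinate $i_0$. A \emph{choice} marks each gate in the subtree of
$z$ by its label and a coordinate $i$, and each inner gate also by
$(j_1,\ldots,j_n)$. We require that $z$ has coordinate $i_0$, that the
$l$-th child of a gate has coordinate $j_l$, and that no other position
is marked. The weight of a choice is the product of the corresponding
entries $F^i_{j_1\ldots j_n}$ and leaf polynomials. The gates below $z$
form a tree, so by distributivity the coordinate $i_0$ at $z$ is the sum
of the weights of all choices. Being a choice is an MSO property, and
the weight is a product over the nodes. Lemma~\ref{lem:closure} gives the
first claim.

For the second claim, take as gates the occurrences of subterms of the
head terms $\bar s$ at all nodes. Constants and the variables
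$\bar a,\bar b$ are leaves. An occurrence of a result is an identity gate,
whose child is the corresponding head term of the child node. By
Definition~\ref{def:gen}(3), this is a forest. Hence the code of each
result at $u$ is recognizable, and so is each parameter of $u$. The code
of an arbitrary term is a polynomial in these. \qed

\subsection{Proof of Lemma \ref{lem:heap}}

\emph{Models.} We show that if $A\not\models\psi$, then the canonical
structure of some consistent $t_\iota$ falsifies $\psi$. The converse is
clear, since these structures are models of $A$. Take a countermodel,
obtained from an unfolding $t$ by a map $f$ from classes to locations.

Suppose that some pointer field of $t$ lies in a class that is not
visible. The canonical structure of $t$ then has a pointer that leads
neither to $\nil$, nor to an $x_i$, nor to a cell. By establishment it
falsifies $\psi$, and we take $\iota(x_i)=x_i$.

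Otherwise the countermodel depends only on the restriction of $f$ to the
visible classes. Redefine $f$ on the other classes by pairwise distinct
new locations. This preserves all disequalities. Since $f$ is injective
on the allocated classes together with the class of $\nil$, each fibre of
$f$ contains at most one of these, and every other visible class
contains some $x_i$. In each fibre choose a representative, namely a
source or $\nil$ if possible. Let $\iota(x_i)$ be the representative of
the fibre of $x_i$. The classes of $t_\iota$ are then the unions of the
fibres, so the countermodel is the canonical structure of $t_\iota$.

\emph{Parses.} The classes of $t_\iota$ are given by the transitive closure
of an MSO-definable relation on positions. So MSO can say that
$(t,\iota)$ is a rule tree for $A$ with an aliasing and that $t_\iota$ is
consistent. It can also define the locations, cells, tags and pointers of
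the canonical structure. We identify a cell with the position of its
points-to atom.

Following \cite{IRS13}, we describe a parse by sets $\bar X$. They record
a disjunct of $\psi$, the cell at which each spatial atom of this disjunct
starts, and a parsing rule for each cell not claimed by $H$. By
connectivity, the rule at a cell determines the cell of each of its
children: it is the target of the first pointer field that holds the
first argument of the corresponding atom. MSO can check that tags and
predicate symbols match, that every cell is used exactly once, either as
a starting cell or as a child, and that the child relation is acyclic.
These conditions say that $\bar X$ describes an unfolding of $\psi$ with
one points-to atom for each cell.

The location variables of this unfolding are pairs of a cell, or the root
of $t$, and a variable name. They are therefore positions, and their
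classes are MSO-definable. Say that a class is \emph{pinned} to $\ell$ if it
contains $\nil$, a free variable, a source or a pointer field whose value
in the structure is $\ell$. By establishment, $\bar X$ describes a parse if
and only if every class is pinned to exactly one location and these
locations satisfy the disequalities. Let $\chi(t,\iota,\bar X)$ be the
conjunction of all the conditions above.

\emph{Defects.} When $\chi$ holds, the head terms of the parsing rules form
a definable circuit, as in the proof of Lemma~\ref{lem:circuit}. A result
is linked to the head term at the child cell, and is linked at most once.
No summary field occurs in it. A key variable is a leaf, because by
Definition~\ref{def:gen}(3) the key field of a cell is a term over the
parameters of the node of that cell.

By Lemma~\ref{lem:circuit}, the codes of the results and of the fields at
a given cell are recognizable, and so are the codes of $\bar v$. The defect
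of a constraint is a polynomial in these. Summing over the cells and
adding the defect of the disjunct shows that the defect
$\Delta(t,\iota,\bar X)$ of the parse is recognizable.

Let $(M,\lambda)$ represent $\Delta$, and take a deterministic bottom-up
automaton for $\chi$. The states of $\Sch$ are those of this automaton,
and the accepting states are initial. Let $\rho$ be a symbol with its
$\iota$-marks, and let $\rho'$ be $\rho$ with some $\bar X$-marks added.
For each transition $\rho'(p_1,\ldots,p_r)\to p$, the scheme has the transition
\[p(\rho(\bar a;t_1,\ldots,t_r))\to M_{\rho'}(\bar a)(p_1(t_1),\ldots,p_r(t_r))\enspace.\]
Thus $\Sch(t,\iota)=\{\Delta(t,\iota,\bar X)\mid\chi(t,\iota,\bar X)\}$. If
$t_\iota$ is consistent, this set contains $0$ exactly when its canonical
structure satisfies $\psi$, which gives (\ref{eq:heap}). On every marked
tree, the set is either empty or the set of defects of the parses of one
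structure. The defect of a parse depends only on its verdict, so $\Sch$ is
finite-valued if $\psi$ is. \qed

\subsection{Proof of Lemma \ref{lem:index}}

\emph{Fingerprints.} Different locations have different access paths, so
the order is linear, and it is preserved by isomorphisms. The
coefficients of the fingerprint in $\xi$ and $\eta$ give the roots, tags
and fields in terms of ranks. Hence two tidy structures have the same
fingerprint if and only if they are isomorphic. A fingerprint is never
zero, because of the root $\nil$.

An access path is described by its root and, for each pointer field, the
set of cells that it leaves by this field. MSO can check such a
description. Paths with different roots are compared by their roots. For
two paths with the same root, let $\ell$ be the last location reached from
the root along edges that belong to both. The first path is smaller if
and only if the second continues from $\ell$ and the first either stops
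there or leaves by a smaller field. So the order on locations is
MSO-definable, and so is tidiness.

Represent each location by its first position in a fixed MSO-definable
order on positions. Then $\xi^{\nu(\ell)}$ and $\eta^{\nu(\ell)}$ are
products over a definable set of positions. By Lemmas~\ref{lem:closure}
and~\ref{lem:circuit}, $\fp$ is recognizable.

\emph{The scheme.} Let $B'$ be a new predicate whose rules are those of
$B$, each extended in all possible ways by equalities among $\bar x$ and
$\nil$. It is equivalent to $B$ and satisfies Definition~\ref{def:index}.
The canonical structure of an unfolding of $B'$ is determined by that of
an unfolding of $B$ and the added equalities, so $B'$ is finite-valued if
$B$ is.

Take a representation of $\fp$ on rule trees for $B'$, and a
deterministic bottom-up automaton for consistency. The states of $\Sch$
are pairs of a predicate and an automaton state, and the pairs of $B'$
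and an accepting state are initial. Each rule $\rho$, together with an
automaton transition for $\rho$, gives a transition with the map
$M_\rho$. By Definition~\ref{def:index}(1), this is a scheme. Its output
$\Sch(\tau)$ is the set of fingerprints of the consistent unfoldings of
$B'$ with index $\tau$, all of which have tidy canonical structures.

``$\Leftarrow$'' Assume (\ref{eq:index}). Let a model of $A$ be obtained
from a consistent unfolding $t$ by a map $f$. There is a consistent
unfolding $t'$ of $B'$ with the same index and $\fp(t')=\fp(t)$, so the
two canonical structures are tidy and isomorphic. Since $t'$ is
established, the isomorphism maps all its classes to classes of $t$.
Compose it with $f$. The resulting map sends allocated classes to distinct
non-nil locations, and $t'$ has no disequalities. So the model satisfies $B$.

``$\Rightarrow$'' Assume $A\models B$, and let $(I,h)$ be the canonical
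structure of a consistent unfolding $t$ with index $\tau$. It is obtained
by a map $f$ from an unfolding $t'$ of $B'$ with index $\tau$. We may
assume that $t'$ contains all equalities among $\bar x$ and $\nil$ that
hold in $I$. The map $f$ is injective on the allocated classes. Every
other class contains $\nil$ or some $x_i$. By
Definition~\ref{def:index}(3), such a class is mapped outside the domain
of $h$, and by the added equalities no two such classes have the same
image. So $f$ is injective, $(I,h)$ is the canonical structure of $t'$,
and $\fp(t)=\fp(t')\in\Sch(\tau)$. \qed

\subsection{Proof of Lemma \ref{lem:select}}

We use the Zariski topology on $K^n$. By Hilbert's basis theorem, every
subset of $K^n$ is a finite union of irreducible subsets. A polynomial
image of an irreducible set is irreducible, and $\ZZ^n$ is irreducible
because it is dense. A product $Y_1\times Y_2$ of irreducible sets is
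irreducible too. Indeed, if two closed sets cover it, then each slice
$\{y\}\times Y_2$ lies in one of them, and for each of the two this is a
closed condition on $y$.

Let $k\geq1$ bound $|\Sch(\tau)|$. Take a tree $\Gamma$ with one hole, rewrite
$p(\Gamma)$ for an initial $p$ until only calls on the hole remain, and
apply $\lambda$. The result is a multilinear map $C$ with one argument for
each remaining call, whose state is the \emph{type} of that argument. We
call $C$ a \emph{context}. For a family $W=(W_p)_p$ of sets of vectors,
let $C(W)$ be the set of values of $C$ on arguments taken from $W$
according to their types. Writing $S(\tau)=(S_p(\tau))_p$, we have
$C(S(\tau))\subseteq\Sch(\Gamma[\tau])$. A subfamily $W$ of $S(\tau)$ is
\emph{complete for $\tau$} if $C(W)=C(S(\tau))$ for all contexts $C$.

\smallskip\noindent\emph{Claim 1. Every complete family has a complete
subfamily with at most $k^d$ vectors of each type.}

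Fix $\tau$ and a type $p$. Consider the linear maps $K^d\to K^e$ obtained
from contexts by filling all arguments except one of type $p$ with vectors
from $S(\tau)$. Their common kernel $N_p$ is already the common kernel of
at most $d$ of them, and each of them takes at most $k$ values on
$S_p(\tau)$. Thus $S_p(\tau)$ meets at most $k^d$ cosets of $N_p$. Keep one
vector of $W_p$ from each coset that meets $W_p$. Replacing the arguments of
a context by the kept vectors, one at a time, never changes its value.
This proves the claim.

\smallskip\noindent\emph{Claim 2. Let $\tau=g(\bar a;\tau_1,\ldots,\tau_r)$, and
let $W^i$ be complete for $\tau_i$. The family obtained by applying all
transitions for $g$ to vectors from $W^1,\ldots,W^r$ is complete for $\tau$.}

Take an element of $C(S(\tau))$ and expand each argument of $C$ by the
transition that produced it. This writes the element as a multilinear
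expression in vectors from $S(\tau_1),\ldots,S(\tau_r)$. Fix the vectors that
belong to $\tau_2,\ldots,\tau_r$. What remains is a context for the tree
$\Gamma[g(\bar a;\cdot,\tau_2,\ldots,\tau_r)]$, so the vectors of $\tau_1$ can be
replaced by vectors from $W^1$ without changing the value. The new vectors
still lie in $S(\tau_1)$, so we can repeat the argument for
$\tau_2,\ldots,\tau_r$. This proves the claim.

\smallskip
A \emph{shape} is a list of types in which no type occurs more than $k^d$
times. There are finitely many shapes. For a shape $s$, let $X_s$ be the
set of tuples of shape $s$ that list a complete family for some tree.
Write $X_s$ as a finite union of irreducible sets. The states of $\Sel$
are the pairs $(s,Z)$, where $Z$ is one of these sets, and $s$ gives the
types of the registers.

Consider a symbol $g$ with $n$ parameters and states
$(s_1,Z_1),\ldots,(s_r,Z_r)$. The set $Y=\ZZ^n\times Z_1\times\cdots\times Z_r$ is
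irreducible. For $y\in Y$, let $b(y)$ list the results of all transitions
for $g$, applied to all well-typed choices of registers. This is a
polynomial function of $y$. For each sublist $J$ of its entries whose types
form a shape, put
\[Y_J=\{y\in Y\mid C(b_J(y))=C(b(y))\text{ for all contexts }C\}\enspace.\]
For one context and one choice of arguments from $b$, the condition is a
finite disjunction, over the choices of arguments from $b_J$, of polynomial
equations. Hence $Y_J$ is an intersection of closed subsets of $Y$. By Claims
1 and 2, the finitely many sets $Y_J$ cover $Y$, so $Y=Y_J$ for some $J$.

Let $s$ be the shape of this $J$. By Claim 2, $b_J(Y)\subseteq X_s$. We may take
the irreducible sets covering $X_s$ to be closed in $X_s$. Then $b_J(Y)$, being
irreducible, lies in one of them, say $Z$. The selector moves to $(s,Z)$ and
computes its registers by $b_J$.

By induction on $\tau$, if the selector reaches $(s,Z)$ on $\tau$, then its tuple
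of registers lies in $Z$ and is complete for $\tau$. Indeed, $b(y)$ is
complete for $\tau$ by Claim 2, and so is $b_J(y)$ because $y\in Y_J$. For each
initial state $p$, the map $\lambda$ with one argument of type $p$ is a
context. Therefore $\Sel(\tau)=\Sch(\tau)$. \qed

\subsection{Proof of Lemma \ref{lem:test}}

Call a function on $\Idx$ \emph{polynomially recursive} if it is a polynomial
function of a vector $y(\tau)\in R^n$ that satisfies
\[y(g(\bar a;\tau_1,\ldots,\tau_r))=f_g(\bar a,y(\tau_1),\ldots,y(\tau_r))\]
for given polynomial maps $f_g$ over $R$. The first proposition is the
argument of \cite{SMK18}, with parameters added.

\begin{proposition}\label{prop:zero}
It is decidable whether a polynomially recursive function
$F(\tau)=o(y(\tau))$ with values in $R$ is identically zero.
\end{proposition}
\begin{proof}
A nonzero value can be found by enumeration. In parallel, search for a finite
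set $\mathcal G\subseteq K[y]$ such that $o$ lies in the ideal generated by
$\mathcal G$, and such that for each $q\in\mathcal G$ and each constructor $g$,
the polynomial $q\circ f_g$ lies in the ideal generated by
$\mathcal G(y_1)\cup\cdots\cup\mathcal G(y_r)$ in $K[\bar a,y_1,\ldots,y_r]$.
These conditions are decidable by Gr\"obner bases, and they imply $F=0$ by
induction on $\tau$.

Conversely, suppose $F=0$. Let $\mathcal G$ generate the ideal $\mathcal I$ of
all polynomials that vanish on $X=\{y(\tau)\mid\tau\in\Idx\}$. Then
$o\in\mathcal I$. The quotient of $K[\bar a,y_1,\ldots,y_r]$ by the second ideal
above is $K[\bar a]\otimes(K[y]/\mathcal I)^{\otimes r}$. It is a tensor product
of spaces of functions, so it embeds in the space of functions on
$\ZZ^{|\bar a|}\times X^r$. The polynomial $q\circ f_g$ vanishes on this set,
so it lies in the ideal. \qed
\end{proof}

\begin{proposition}\label{prop:orth}
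Let $\Phi$ be recognizable on rule trees and let $\Psi$ be polynomially
recursive, both with values in $R^e$. It is decidable whether
$\Phi(t)\cdot\Psi(\tau)=0$ for all $\tau$ and all unfoldings $t$ of $A$ with
index $\tau$.
\end{proposition}
\begin{proof}
Let $\Phi=\lambda\circ\mu$ have dimension $d$. Let $D$ bound the degrees of the
maps $M_\rho$ in the fresh keys, and let $L$ be $d$ times the number of
predicates. We define finite sets $U^j_P(\tau)$ of unfoldings of $P$ with index
$\tau$, by induction on $\tau$ and then on $j$. The set $U^0_P(\tau)$ is empty.
A tree belongs to $U^{j+1}_P(\tau)$ if:
\begin{compactitem}[-]
\item its root is a rule for $P$ that matches $\tau$, with fresh keys in $\{0,\ldots,D\}$;
\item each child that receives the index $\tau$ lies in the corresponding set $U^j(\tau)$;
\item each child that receives a subterm $\tau_i$ lies in the corresponding set $U^L(\tau_i)$.
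\end{compactitem}

We show by induction on $\tau$ that the $K$-span $V^L_P$ of $\mu(U^L_P(\tau))$
contains $\mu(t)$ for every unfolding $t$ of $P$ with index $\tau$. The spans
$V^j_P$ increase with $j$. By multilinearity, the family $V^{j+1}$ is determined
by $V^j$. Their dimensions add up to at most $L$, so $V^{L+1}=V^L$. By
interpolation, each $M_\rho(\bar a,\bar b)$ is a linear combination of the maps
$M_\rho(\bar a,\bar b')$ with $\bar b'$ in $\{0,\ldots,D\}^{|\bar b|}$. An inner
induction on $t$ now gives $\mu(t)\in V^L_P$.

The condition to be decided is linear in $\mu(t)$. It therefore holds if and only if
\[F(\tau)=\sum_{t\in U^L_A(\tau)}\big(\Phi(t)\cdot\Psi(\tau)\big)^2\]
is identically zero. Put $G^j_P(\tau)=\sum_{t\in U^j_P(\tau)}\mu(t)\otimes\mu(t)$.
Children are chosen independently. Hence $G^{j+1}_P(\tau)$ is the sum, over
rules and fresh keys, of the multilinear map $M_\rho\otimes M_\rho$ applied to the
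appropriate $G^j(\tau)$ and $G^L(\tau_i)$. Unrolling $j$ shows that $G^L$ is
polynomially recursive. So is $F$, which is a polynomial in $G^L_A$ and $\Psi$,
and Proposition~\ref{prop:zero} applies. \qed
\end{proof}

We now prove the lemma. Describe the run of $\Sel$ by a vector that holds, for
each state $q$, an indicator bit and the registers of $q$. All these entries
are zero unless $q$ is the current state.

In the heap-directed case the scheme is copyless. Each register entry is then
a sum, over the transitions into its state, of a multilinear map applied to
one register of each child. The terms for wrong child states vanish. So the
register entries are recognizable, and so are the indicator bits. Let
$o_1,o_2,\ldots$ be the outputs in the current state. By
Lemma~\ref{lem:closure},
\[\Theta(t)=\sum_\iota\,[t_\iota\text{ is consistent}]\cdot\prod_j o_j(t,\iota)\]
is recognizable, where an empty product is $1$. Each summand is a sum of
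squares. So $\Sel$ proves the entailment if and only if $\Theta$ vanishes on
all unfoldings of $A$. Apply Proposition~\ref{prop:orth} with $\Psi=1$.

In the index-directed case, the vector describing the run is polynomially
recursive. Let $N$ bound the number of outputs in a state. Let $\Psi(\tau)$ list
the coefficients of $\prod_j\|w-o_j(\tau)\|^2$, which is a polynomial of degree
at most $2N$ in a vector $w$ of new variables. Let $\Phi(t)$ list the monomials
of degree at most $2N$ in $\fp(t)$, each multiplied by $[t\text{ is consistent}]$.
Then $\Phi(t)\cdot\Psi(\tau)=0$ if and only if $t$ is inconsistent or
$\fp(t)\in\Sel(\tau)$. Apply Proposition~\ref{prop:orth} again. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Enumerate all tuples of an index, a rule tree and, where needed, an aliasing.
Those that do not satisfy the premises of (\ref{eq:heap}) or (\ref{eq:index})
count as true instances. Each instance is decidable, because the outputs of a
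scheme on a given tree form a computable finite set. Step 2 terminates by
Lemma~\ref{lem:test}.

The outputs of a selector are outputs of $\Sch$. So by Lemmas~\ref{lem:heap}
and~\ref{lem:index}, a selector proves only valid entailments, which is
Part 1. By the same lemmas, a false instance exists exactly when the entailment
is invalid. In that case Step 2 never returns and the instance is reached,
which is Part 2. If the entailment is valid and $\psi$ is finite-valued, then
$\Sch$ is finite-valued and the selector of Lemma~\ref{lem:select} proves the
entailment. This gives Part 3. \qed

\subsection{Proof of Corollary \ref{cor:main}}

Decidability is Theorem~\ref{thm:main}. A polynomial automaton consists of a
vector $y^0\in\QQ^n$, a polynomial map $f_a:\QQ^n\to\QQ^n$ for each letter $a$,
and an output polynomial $o$. Deciding whether its output is zero on all words
is not primitive recursive \cite{BDSW17}.

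Take words as indices, with a constant $\varepsilon$ and a unary constructor for
each letter. Define predicates $V_1,\ldots,V_n$ on the empty heap by
$V_i(\varepsilon;y^0_i)\Leftarrow\emp$ and by one rule with head $V_i(a(\tau);s)$
for each $a$. Here $s$ is the $i$-th component of $f_a$, written as a term,
with each occurrence of a variable $y_j$ replaced by a new result $v$. For each
such occurrence, the body has an atom $V_j(\tau;v)$. Define $A(\tau;v)$ from $o$
in the same way, passing the whole index. The output is always zero if and only
if $A\models v\teq0\wedge\emp$. This consequent has at most one parse. \qed

\subsection{Proof of Theorem \ref{thm:ext}}

\emph{Part 1.} Let $\bar n(t)$ be the counter values at the root of $t$. The
proof of Lemma~\ref{lem:heap} never changes the unfolding $t$. So the entailment
is valid if and only if (\ref{eq:heap}) holds for those $t$ with
$\bar n(t)\models\varphi$. We run $\pr{entails}$ on this condition. It remains to
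decide, for a given selector, whether the function $\Theta$ from the proof of
Lemma~\ref{lem:test} vanishes on these unfoldings.

For a fixed tree of rules, $\Theta$ has degree at most $D$ in each fresh key,
where $D$ is as in Proposition~\ref{prop:orth}. The counters do not depend on
the keys. So it suffices to consider keys in $\{0,\ldots,D\}$. With new variables
$w_0$ and $\bar w$, put
\[F=\sum_t\Theta(t)\,\bar w^{\,\bar n(t)}\,w_0^{|t|}\ \in\ K[\bar w][[w_0]]\enspace,\]
where $t$ ranges over the unfoldings of $A$ with such keys, and $|t|$ is the
number of nodes. Each $\Theta(t)$ is a sum of squares. So we must decide whether
all coefficients of $F$ whose exponent of $\bar w$ satisfies $\varphi$ are zero.

Each counter is the sum of the constants on a definable set of gates. Hence
$\Theta(t)\bar w^{\bar n(t)}$ is recognizable over $R[\bar w]$, say by
$(M,\lambda)$ with vectors $\mu$. The series $F_P=\sum_t\mu(t)w_0^{|t|}$, over
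the unfoldings of $P$, satisfy the polynomial system
\[F_P=w_0\sum_{\rho,\bar b}M_\rho(\bar b)(F_{P_1},\ldots,F_{P_m})\enspace.\]
The Jacobian of this system is the identity at $w_0=0$, so our solution is
nonsingular. The nonsingular solutions form a zero-dimensional variety over
$K(\bar w,w_0)$, and elimination yields a nonzero polynomial equation for
$F=\lambda(F_A)$.

The set defined by $\varphi$ over the natural numbers is a disjoint finite union
of linear sets with linearly independent periods \cite{ES69}. Such a union can
be found by search, as Presburger arithmetic is decidable. Hence
$F'=(1-w_0)^{-1}\sum_{\bar n\models\varphi}\bar w^{\,\bar n}$ is a computable
rational series.

A power series in characteristic zero is \emph{D-finite} if, for each variable,
it satisfies a nontrivial linear differential equation in that variable with
polynomial coefficients. Algebraic series are D-finite, and so is the
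coefficientwise product of two D-finite series. In both cases the equations
can be computed by linear algebra from those of the input \cite{Lip88,Lip89}.

We thus obtain a differential equation in $w_0$ for the coefficientwise product
$\sum_Nc_N(\bar w)w_0^N$ of $F$ and $F'$. It gives a recurrence
$q_0(N)c_N=\sum_{i=1}^rq_i(N)c_{N-i}$, where $q_i\in K[\bar w][N]$, $q_0\neq0$,
and $c_N=0$ for $N<0$. All $c_N$ vanish if and only if they vanish up to the
largest natural root of $q_0$. This root and each $c_N$ are computable.

\smallskip
\emph{Part 2.} For a rule tree $t$, form a directed graph on its bounds and fresh
keys. It has an edge from $u$ to $v$ for each atom $u\leq v$, a strict edge for
each atom $u<v$, and edges in both directions for equalities and parameter
passing. The atoms are satisfiable over $\ZZ$ if and only if no cycle contains a
strict edge. Indeed, if there is no such cycle, order the strongly connected
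components topologically. Then every strictly increasing assignment of
integers to the components is a solution. So satisfiability is an MSO property.
So is the implication of an atom $u\leq v$ or $u<v$, which is tested by adding
its negation, and hence also the implication of $u\teq v$.

The strictly increasing assignments contain the image of $\mathbb N^n$ under an
invertible affine map, where $n$ is the number of components. So they are Zariski
dense. By (O2), different fresh keys of an unfolding with satisfiable order
atoms lie in different components. Consequently, a polynomial in the fresh keys
that vanishes on all solutions is zero.

Fix an unfolding $t$ with satisfiable order atoms, leaving its fresh keys and
bounds variable, and fix $\iota$ with $t_\iota$ consistent. Parses do not depend
on data, so by (O4) there is at most one, and it is the same for all values. By
(O1) and (O3), each of its order atoms compares two MSO-definable vertices of
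the graph. Hence $\psi$ holds for all solutions if and only if the parse exists,
its order atoms are implied, and its defect vanishes on all solutions. The defect
is a polynomial in the fresh keys, so the last condition says that it vanishes
for all integer values of these keys.

Therefore Lemma~\ref{lem:heap} remains true after two changes: satisfiability of
the order atoms of $t$ is added to consistency, and implication of the order atoms
of the parse is added to $\chi$. Both changes are MSO-definable, and the scheme
has at most one output. The proofs of Theorem~\ref{thm:main} and of Part 1 now
apply unchanged. \qed

\subsection{Proof of Theorem \ref{thm:undec}}

Let $(u_i,v_i)_{i\leq n}$ be an instance of Post's correspondence problem over
$\{1,2\}$, with words of length less than $L$. With one tag $c_i$ for each pair,
define
\[\pr{pcp}(x;u_i,v_i)\Leftarrow x\mapsto c_i(\nil),\qquad
\pr{pcp}(x;u_i\cdot\alpha,v_i\cdot\beta)\Leftarrow x\mapsto c_i(y)*\pr{pcp}(y;\alpha,\beta)\enspace.\]
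Let $\pr{list}(x)$ have the same rules without data. The instance has no solution
if and only if $\alpha\teq\beta\wedge\pr{pcp}(x;\alpha,\beta)\models\bot$. The same
holds for $\pr{pcp}(x;\alpha,\beta)\models\alpha\not\teq\beta\wedge\pr{list}(x)$.
This proves Parts 1 and 2.

For Part 3, let $\pr{any}(x;\gamma_0,\gamma_1,\gamma_2)$ traverse the list and, at
each cell, prepend to each $\gamma_j$ an arbitrary word over $\{0,1,2\}$ of length at
most $L$. This takes finitely many parsing rules. On a list of $m$ cells it produces
all triples of words of length at most $mL$. So a model of $\pr{pcp}(x;\alpha,\beta)$
satisfies
\[\exists\gamma_0\gamma_1\gamma_2.\ \Big(\bigvee_{a\neq b\,\in\{0,1,2\}}
\alpha\cdot[0]\teq\gamma_0\cdot[a]\cdot\gamma_1\ \wedge\ \beta\cdot[0]\teq\gamma_0\cdot[b]\cdot\gamma_2\Big)
\wedge\pr{any}(x;\gamma_0,\gamma_1,\gamma_2)\]
if and only if $\alpha\neq\beta$.

Part 4 adapts the reduction of \cite{AGHKO14}. Take two context-free grammars in
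Chomsky normal form, without the empty word, with start symbols $S_1$ and $S_2$. Use
their productions as index constructors. A production $g:N\to N_1N_2$ gives the rule
$N(x,y;g(\tau_1,\tau_2))\Leftarrow N_1(x,z;\tau_1)*N_2(z,y;\tau_2)$, and a production
$g:N\to a$ gives $N(x,y;g)\Leftarrow x\mapsto a(y)$. Then
$S_1(x,\nil;\tau)\models\exists\tau'.\,S_2(x,\nil;\tau')$ if and only if the first
language is included in the second, which is undecidable. \qed

\end{document}
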